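\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\B}{\mathrm B}
\newcommand{\bk}{\mathbf k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
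\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Remainder Estimates in the Quantization of Coadjoint Orbits and K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri, Ruba and Solovej showed that on $\CP^{d-1}$ each remainder in the expansion of the Berezin transformation is a doubly stochastic average of the next term. We extend this, with explicit coefficients and no error term, to all integral coadjoint orbits of compact Lie groups. On an arbitrary quantizable compact K\"ahler manifold we prove it in every $L^p$, with relative error $O(1/m)$ for $1<p<\infty$ and $O(\log m/m)$ for $p=1,\infty$. For $p=\infty$ we determine exactly when the logarithm occurs. Finally, we express the remainder for products of Toeplitz operators on $\CP^{d-1}$ through quantum channels, which extends the known Schatten bounds to all H\"older exponents.
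\end{abstract}

\section{Introduction}

This paper concerns the error made when an asymptotic expansion in Berezin--Toeplitz quantization is cut off after finitely many terms. The question is whether this error is bounded by the first term left out, with no loss of derivatives and no loss in the constant. Aschieri, Ruba and Solovej \cite{ARS} answered it for complex projective spaces. Our main purpose is to answer it for the Berezin transformation of compact coadjoint orbits and of general compact K\"ahler manifolds.

We first recall their result. Let $|z\rangle\in\Sym^m(\C^d)$ be the coherent state at $z\in\CP^{d-1}$, let $d_m=\dim\Sym^m(\C^d)$, and put
\[
\Op_m[f]=d_m\int f(z)\,|z\rangle\langle z|\,dz,\qquad \B_mf(z)=\langle z|\Op_m[f]|z\rangle ,
\]
where $dz$ has mass one. On every manifold we write $\cL=\frac14\Delta$. Define $\upsilon^{(d)}_{m,k}>0$ by
\[
\prod_{i\ge1}\Big(1+\frac{s}{(m+i)(m+i+d-1)}\Big)=\sum_{k\ge0}\upsilon^{(d)}_{m,k}\,s^k .
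\]
Theorem 1 of \cite{ARS} states that, for $N\ge1$ and $1\le p\le\infty$,
\begin{equation}\label{eq:ARS}
\Big\|\B_mf-\sum_{k<N}\upsilon^{(d)}_{m,k}\cL^kf\Big\|_p\le\upsilon^{(d)}_{m,N}\|\cL^Nf\|_p .
\end{equation}
In fact the remainder is a doubly stochastic image of the next term, and so is majorized by it. The proof relies on $\B_m$ being a function of the Laplacian \cite{Berezin}, which it is not on general orbits.

Let $G$ be a compact, connected, simply connected Lie group with maximal torus $\TT$. Let $v_\lambda$ be a unit highest weight vector in the irreducible representation of highest weight $\lambda\neq0$ and dimension $d_\lambda$. If $K$ is the stabilizer of the line $\C v_\lambda$, the Berezin transformation of the orbit $G/K$ is
\[
\B_\lambda f(g)=d_\lambda\int_G|\ip{v_\lambda}{hv_\lambda}|^2f(gh)\,dh .
\]
Its eigenvalues are known for Hermitian symmetric spaces \cite{Zhang}; see \cite{DH} for general flag manifolds.

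Here is a simplified form of our first result. List the positive roots not orthogonal to $\lambda$ as $\alpha_1,\dots,\alpha_l$, in increasing order of $\ip\eta\alpha/\ip\lambda\alpha$, where $\eta$ is a generic dominant vector. Each $\alpha_j$ determines a fibration of $G/\TT$ by copies of $\CP^1$. Let $\cL_j$ be the operator $\cL$ along its fibres. With $\rho$ the half-sum of the positive roots and $\bk\in\N_0^l$, set
\[
m_j=\ip{\lambda+\rho}{\alpha_j^\vee}-1,\qquad \upsilon_\bk=\prod_j\upsilon^{(2)}_{m_j,k_j},\qquad \cL^\bk=\cL_1^{k_1}\cdots\cL_l^{k_l}.
\]

\begin{theorem}\label{thm:1}
Let $N\ge1$ and $1\le p\le\infty$. If $f\in L^1(G/K)$ and $\cL^\bk f\in L^1(G/\TT)$ for $|\bk|\le N$, then
\[
\Big\|\B_\lambda f-\sum_{|\bk|<N}\upsilon_\bk\cL^\bk f\Big\|_p\le\sum_{|\bk|=N}\upsilon_\bk\|\cL^\bk f\|_p .
\]
\end{theorem}

No largeness or regularity of $\lambda$ is assumed. The full statement, Theorem~\ref{thm:orbit}, is an identity involving doubly stochastic operators. It also allows the roots to be grouped into blocks, and it then contains \eqref{eq:ARS} as the case of a single block.

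Now let $X$ be a connected compact K\"ahler manifold of complex dimension $n$. Suppose that its K\"ahler form is locally $\frac i2\partial\bar\partial\varphi$, where $e^{-\varphi}$ is a Hermitian metric on a holomorphic line bundle. This normalization agrees with \cite{ARS}. If $P_m$ is the Bergman kernel of the $m$th power of the bundle, then for large $m$
\[
\B_mf(x)=\int_Xb_m(x,y)f(y)\,dy,\qquad b_m(x,y)=\frac{|P_m(x,y)|^2}{P_m(x,x)} .
\]
For smooth $f$ there is an expansion $\B_mf\sim\sum_jm^{-j}\cD_jf$ in differential operators, with $\cD_0=1$ and $\cD_1=\cL$ \cite{Englis,KS}. Symbols of class $C^k$ are treated in \cite{BMMP,CP}, and noncompact manifolds in \cite{ILMM}. In \cite{IKPS}, $\B_m$ is compared with the heat semigroup in $L^2$ Sobolev norms. These estimates involve unspecified constants, and to our knowledge none of them bounds the remainder by the next term. Put
\[
\cR_{m,N}=\B_m-\sum_{j<N}m^{-j}\cD_j,\qquad T_N=N\int_0^1(1-s)^{N-1}e^{s\cL/m}\,ds .
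\]
The operator $T_N$ is doubly stochastic.

\begin{theorem}\label{thm:2}
Let $N\ge1$ and $1\le p\le\infty$. Put $\varepsilon_m=1/m$ if $1<p<\infty$, and $\varepsilon_m=\log m/m$ otherwise. There is a constant $C$ such that, for all large $m$ and all $f\in L^p(X)$ with $\Delta^Nf\in L^p(X)$,
\begin{equation}\label{eq:thm2}
\big\|m^N\cR_{m,N}f-T_N\cD_Nf\big\|_p\le C\varepsilon_m\big(\|\cD_Nf\|_p+\|f\|_p\big).
\end{equation}
If $\ker\cD_N$ consists of the constants, as it does for $N=1$, then
\[
\|\cR_{m,N}f\|_p\le(1+C\varepsilon_m)\,m^{-N}\|\cD_Nf\|_p .
\]
\end{theorem}

One would like to remove the error term, or at least the logarithm. The next theorem shows that curvature prevents both. We write $\Ric^\circ$ for the traceless Ricci tensor.

\begin{theorem}\label{thm:3}
Let $n\ge2$.
\begin{enumerate}[label=\arabic*)]
\item If $N=1$ and $X$ is Einstein, or if $N\ge2$ and $X$ has constant holomorphic sectional curvature, then Theorem~\ref{thm:2} holds with $\varepsilon_m=1/m$ for all $p$. In every other case there is $c>0$ such that, for each large $m$, some $f$ satisfies
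\[
\|\cD_Nf\|_\infty\le1,\qquad\|f\|_\infty\le1/c,\qquad m^N\|\cR_{m,N}f\|_\infty\ge1+c\,\frac{\log m}m .
\]
\item The best constant in $\|\B_mf-f\|_\infty\le c_m\|\cL f\|_\infty$ is
\[
c_m=\frac1m+\kappa\,\frac{\log m}{m^2}+O\Big(\frac{\log\log m}{m^2}\Big),\qquad\kappa=\frac n4\max_{x\in X}\int_{|\theta|=1}|\Ric^\circ_x(\theta,\theta)|\,d\theta ,
\]
where $d\theta$ has mass one.
\item Suppose that for infinitely many $m$ there is $0\le\upsilon_m\le C/m$ such that $\min(\B_mf-f)\ge\upsilon_m\min\cL f$ for all smooth real $f$. Then $X$ has constant holomorphic sectional curvature.
\end{enumerate}
\end{theorem}

The hypothesis of 3) follows from the majorization $\B_mf-f\prec\upsilon_m\cL f$. Among coadjoint orbits, the majorization theorem of \cite{ARS} in its literal form therefore holds only for projective spaces. This explains the use of partial Laplacians in Theorem~\ref{thm:1}. We do not claim that the logarithm is necessary for $p=1$, and we do not compute best constants at a fixed level $m$.

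We also strengthen the second theorem of \cite{ARS}, on products of Toeplitz operators on $\CP^{d-1}$. Let $f\star_kg=2^{-k}\nabla^{(0,k)}f\cdot\nabla^{(k,0)}g$ and $|\partial^kg|=(\bar g\star_kg)^{1/2}$, and put
\begin{gather*}
\cE_{m,N}[f,g]=\Op_m[f]\Op_m[g]-\sum_{k<N}(-1)^kc_{m,k}\Op_m[f\star_kg],\\
c_{m,k}=\frac{(m+d-1)!}{k!\,(k+m+d-1)!}.
\end{gather*}
The bounds of \cite{ARS} require square-integrable $N$th derivatives of both symbols. For related first order Schatten estimates, mainly on Fock space, see \cite{Qin}.

\begin{theorem}\label{thm:4}
Let $m\ge0$, $N\ge1$ and $\frac1r=\frac1p+\frac1q\le1$. Let $f\in W^{N,p}(\CP^{d-1})$ and $g\in W^{N,q}(\CP^{d-1})$.
\begin{enumerate}[label=\arabic*)]
\item There are explicit weights $w_j>0$ of sum one, and linear maps $A_j$ with $A_j[g]^*A_j[g]\le\Op_{m+j}[\bar g\star_Ng]$ for $g\in W^{N,2}$, such that
\[
\cE_{m,N}[f,g]=(-1)^Nc_{m,N}\sum_{j\ge0}w_j\,\Phi_j\big(A_j[\bar f]^*A_j[g]\big).
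\]
Here $\Phi_j\colon\End\Sym^{m+j}(\C^d)\to\End\Sym^m(\C^d)$ is the partial trace, normalized to be unital.
\item With $\Gamma_m=\big(1+\frac{2N}{m+d-1}\big)\prod_{i=1}^{d-2}\big(1+\frac N{m+i}\big)$, the Schatten norms satisfy
\[
\|\cE_{m,N}[f,g]\|_{\mathcal S^r}\le d_m^{1/r}\,c_{m,N}\,\Gamma_m^{(\frac1p-\frac12)_++(\frac1q-\frac12)_+}\,\|\partial^N\bar f\|_p\,\|\partial^Ng\|_q .
\]
\end{enumerate}
\end{theorem}

Since $\Phi_j\Op_{m+j}=\Op_m$, part 1) with $g=\bar f$ gives back the operator inequalities of \cite{ARS}. For $p,q\ge2$ the constant in 2) is theirs. For the new exponents it is larger by a factor $1+O(1/m)$, which cannot be dropped in general.

Several ideas used below are borrowed. The one-block identity \eqref{eq:block} and the interpolation formula \eqref{eq:ARS2} are from \cite{ARS}. Proposition~\ref{prop:factor} is the Gindikin--Karpelevich and Schiffmann factorization of intertwining integrals \cite{GK,Schiffmann}, written for a complex group \cite{Duflo}. A related factorization of Haar measure appears in \cite{Lu}, and the link between Berezin transformations and intertwining operators is well known \cite{Molchanov}. The comparison with the heat semigroup goes back to \cite{IKPS}, and the Einstein condition enters the second coefficient of the expansion in \cite{IP}.

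Section~\ref{sec:prep} fixes notation and states the results we quote. Section~\ref{sec:orbits} treats coadjoint orbits. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:kahler}, and Theorem~\ref{thm:4} in Section~\ref{sec:products}.

\section{Preparations}\label{sec:prep}

\subsection{Majorization and projective spaces}

For a real integrable function $u$ on a probability space, $u^*$ is its decreasing rearrangement on $[0,1)$. We write $u\prec_wv$ if $\int_0^su^*\le\int_0^sv^*$ for all $s$, and $u\prec v$ if in addition the integrals agree at $s=1$. An operator $T$ is doubly stochastic if it preserves positivity, constants and integrals. Then $Tu\prec u$ and $|Tu|\prec_w|u|$, and $T$ is a contraction on every $L^p$ \cite{Day}. Also $u+v\prec u^*+v^*$.

The following identity is proved in \cite[Section 4]{ARS}. For $k\ge1$ and smooth $u$ on $\CP^{d-1}$,
\begin{equation}\label{eq:block}
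\B_mu=\sum_{i<k}\upsilon^{(d)}_{m,i}\cL^iu+\upsilon^{(d)}_{m,k}\,T_{m,k}\cL^ku ,
\end{equation}
where $T_{m,k}$ is a countable convex combination of the operators $\B_{m'}$, $m'>m$. From the product defining the coefficients,
\[
\upsilon^{(d)}_{m,k}\le\frac{(\upsilon^{(d)}_{m,1})^k}{k!}\le\frac1{k!\,(m+1)^k},
\]
and $m^k\upsilon^{(d)}_{m,k}\to1/k!$ as $m\to\infty$.

\subsection{Blocks of roots}\label{sec:blocks}

Let $R$ be the root system of $G$ and $R^+$ the set of positive roots. Put $R_\lambda=\{\alpha\in R^+:\ip\lambda\alpha>0\}$. Choose a set of simple roots orthogonal to $\lambda$. Let $R_0$ be the subsystem they span, and let $\TT\subset K_0\subset K$ be the corresponding connected subgroup.

Split $R_\lambda$ into \emph{blocks} $\Sigma_1,\dots,\Sigma_l$, two roots lying in the same block when their projections onto $R_0^\perp$ are proportional. Let $G_j\supset K_0$ be the connected subgroup with roots $R_0\cup\pm\Sigma_j$. We call $K_0$ \emph{admissible} if each $\Sigma_j$ lies in a simple factor $S_j\cong\SU(r_j)$ of $G_j$ and corresponds to the set $\{e_1-e_i:2\le i\le r_j\}$. In that case $G_j/K_0=\CP^{r_j-1}$. There are three basic examples.
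\begin{itemize}
\item $K_0=\TT$ is always admissible, and its blocks are single roots.
\item For $G/K=\CP^{d-1}$ with $G=\SU(d)$, the group $K_0=K$ is admissible, with one block.
\item For the Grassmannian of $s$-planes in $\C^d$, the group $\mathrm S(\mathrm U(1)^s\times\mathrm U(d-s))$ is admissible, with $s$ blocks.
\end{itemize}

Fix an admissible $K_0$ and a generic $\eta\in R_0^\perp$ which is positive on $R^+\setminus R_0$. The number $t_j=\ip\eta\alpha/\ip\lambda\alpha$ is the same for all $\alpha\in\Sigma_j$. We number the blocks so that $0=t_0<t_1<\dots<t_l<t_{l+1}=\infty$, and define
\[
m_j=\min_{\alpha\in\Sigma_j}\ip{\lambda+\rho}{\alpha^\vee}-1,\qquad\sigma_j=\sum_{\alpha\in\Sigma_j}\alpha,\qquad\lambda_j=\lambda+\sigma_1+\dots+\sigma_{j-1}.
\]
Each $\sigma_j$ is invariant under the Weyl group of $K_0$. Hence $\sigma_j$ and $\lambda_j$ are characters of $K_0$.

\begin{lemma}\label{lem:levels}
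We have $\ip{\lambda_j}{\alpha^\vee}=m_j$ for all $\alpha\in\Sigma_j$.
\end{lemma}
\begin{proof}
The Weyl group of $K_0$ is transitive on $\Sigma_j$, so the pairing does not depend on $\alpha$. For $t_{j-1}<t<t_j$ and small $\epsilon>0$, the vector $\eta-t\lambda+\epsilon\rho$ defines the positive system obtained from $R^+$ by changing the signs of $\Sigma_1,\dots,\Sigma_{j-1}$. Its half-sum is $\rho'=\rho-\sigma_1-\dots-\sigma_{j-1}$.

The vector $\eta-t_j\lambda$ is dominant for this system, and the roots orthogonal to it are those of $G_j$. These roots are therefore spanned by simple roots of the system. So $\ip{\rho'}{\alpha^\vee}$ takes the values $1,\dots,r_j-1$ on $\Sigma_j$. Now use $\lambda+\rho=\lambda_j+\rho'$.
\end{proof}

\subsection{Bergman and heat kernels}

On $X$, let $H_x(v)$ be the quartic form on $T_xX$ which equals the holomorphic sectional curvature for $|v|=1$. Its Euclidean Laplacian is $16\Ric_x(v,v)$. Consequently
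\begin{equation}\label{eq:Hdec}
H_x(v)=H_x^\circ(v)+\tfrac4{n+2}|v|^2\Ric_x^\circ(v,v)+c(x)|v|^4 ,
\end{equation}
with $H_x^\circ$ a harmonic quartic. For $n\ge2$, Schur's theorem shows that $X$ has constant holomorphic sectional curvature if and only if $H^\circ=0$ and $\Ric^\circ=0$.

Away from the diagonal, $b_m=O(m^{-\infty})$ \cite[Chapter 4]{MM}. Near the diagonal, \cite[Theorem 3.1]{BBS} gives, for every $k$,
\begin{equation}\label{eq:bergman}
b_m(x,y)=\Big(\frac m\pi\Big)^ne^{-m\Theta(x,y)}\Big(1+\sum_{j=1}^km^{-j}a_j(x,y)\Big)+O(m^{n-k-1}).
\end{equation}
Here the $a_j$ are smooth, and $\Theta(x,y)=\varphi(x)+\varphi(y)-2\operatorname{Re}\psi(x,\bar y)$ for an almost holomorphic extension $\psi$ of $\varphi$. In holomorphic normal coordinates $z$ at $x$ one has
\[
\Theta=|z|^2-\tfrac18H_x(z)+O(|z|^5),\qquad\dist^2=|z|^2-\tfrac16H_x(z)+O(|z|^5).
\]
Thus
\begin{equation}\label{eq:diastasis}
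\Theta(x,\exp_xv)=|v|^2+\tfrac1{24}H_x(v)+O(|v|^5).
\end{equation}

Let $S_t=e^{t\cL}$, with kernel $p_t$. By \cite[Chapter 2]{BGV}, $p_t=O(t^\infty)$ away from the diagonal, and near it
\begin{equation}\label{eq:heat}
\begin{gathered}
p_t(x,y)\sim(\pi t)^{-n}e^{-\dist(x,y)^2/t}\sum_{j\ge0}t^ju_j(x,y),\\
u_0(x,\exp_xv)=1+\tfrac1{12}\Ric_x(v,v)+O(|v|^3).
\end{gathered}
\end{equation}
Both statements may be differentiated.

Put $\gamma(\zeta)=\pi^{-n}e^{-|\zeta|^2}$. Let $P$ be a differential operator of order at most $k$. Denote by $P_k(x,\xi)$ its symbol of degree $k$, obtained by replacing $\partial$ with $\xi$. For $0<t\le1$ and $y=\exp_x(\sqrt t\,\zeta)$ near $x$, \eqref{eq:heat} gives
\begin{equation}\label{eq:heatder}
P_xp_t(x,y)=t^{-n-k/2}\Big[\big(P_k(x,-\partial)\gamma\big)(\zeta)+O\big(\sqrt t\,e^{-c|\zeta|^2}\big)\Big]+O(t^\infty).
\end{equation}
In particular $\|PS_t\|_{L^p\to L^p}\le Ct^{-k/2}$ for $1\le p\le\infty$.

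\section{The Berezin transformation on coadjoint orbits}\label{sec:orbits}

We keep the notation of Section~\ref{sec:blocks}. The fibres of $G/K_0\to G/G_j$ are copies of $\CP^{r_j-1}$. Let $\B^{(j)}$, $T^{(j)}_k$ and $\cL_j$ be the operators on $G/K_0$ which act along these fibres as $\B_{m_j}$, $T_{m_j,k}$ and $\cL$. The first two are right convolutions with probability measures, so they are doubly stochastic.

\begin{proposition}\label{prop:factor}
On functions on $G/K$ we have $\B_\lambda=\B^{(1)}\B^{(2)}\cdots\B^{(l)}$.
\end{proposition}
\begin{proof}
We write $\cN(\Omega)\subset G_\C$ for the unipotent subgroup with set of roots $\Omega$, and $c$ for positive constants independent of $f$. Let $Q=K_\C\,\cN(R_\lambda)$ and $\sigma=\sigma_1+\dots+\sigma_l$. If $h$ is continuous on $G_\C$ and $h(xq)=|\sigma(q)|^{-2}h(x)$ for $q\in Q$, then
\[
\int_Gh=c\int_{\cN(-R_\lambda)}h ;
\]
this is the standard integration formula for the big cell \cite[Chapter V]{Knapp}.

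Extend a continuous function $f$ on $G/K$ to $F$ on $G_\C=GQ$ by $F(xq)=|(\lambda+\sigma)(q)|^{-2}F(x)$. Apply the formula to $h(x)=F(gx)|\ip{v_\lambda}{xv_\lambda}|^2$. Since $\ip{v_\lambda}{uv_\lambda}=1$ for $u\in\cN(-R_\lambda)$, we get
\begin{equation}\label{eq:intertwiner}
\B_\lambda f(g)=c\int_{\cN(-R_\lambda)}F(gu)\,du .
\end{equation}
Multiplication $\cN(-\Sigma_1)\times\dots\times\cN(-\Sigma_l)\to\cN(-R_\lambda)$ is a polynomial isomorphism in exponential coordinates. Its Jacobian is therefore constant. Hence $\B_\lambda f=cF_0|_G$, where
\[
F_l=F,\qquad F_{j-1}(x)=\int_{\cN(-\Sigma_j)}F_j(xu)\,du .
\]

For $t_j<t<t_{j+1}$ put $\Omega_j=\{\alpha:\ip{t\lambda-\eta}\alpha>0\}$. Let $Q_j=(K_0)_\C\,\cN(\Omega_j)$, a parabolic subgroup. We show by descending induction that
\begin{equation}\label{eq:type}
F_j(xq)=|\lambda_{j+1}(q)|^{-2}F_j(x)\qquad(q\in Q_j).
\end{equation}
This holds for $j=l$, because $Q_l\subset Q$ and $\lambda_{l+1}=\lambda+\sigma$.

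Assume \eqref{eq:type} for $j$. We have $\Omega_j=\Omega'\cup\Sigma_j$ and $\Omega_{j-1}=\Omega'\cup(-\Sigma_j)$, where $\Omega'=\{\alpha:\ip{t_j\lambda-\eta}\alpha>0\}$. The group $\cN(\Omega')$ is normalized by $(G_j)_\C$, so $F_{j-1}$ is right invariant under it. By construction $F_{j-1}$ is also right invariant under $\cN(-\Sigma_j)$. Conjugation by $a\in(K_0)_\C$ multiplies the Haar measure of $\cN(-\Sigma_j)$ by $|\sigma_j(a)|^{-2}$. Therefore
\[
F_{j-1}(xa)=|\lambda_{j+1}(a)|^{-2}|\sigma_j(a)|^2F_{j-1}(x)=|\lambda_j(a)|^{-2}F_{j-1}(x),
\]
which proves \eqref{eq:type} for $j-1$.

Since $\lambda_{j+1}=\lambda_j+\sigma_j$, property \eqref{eq:type} lets us apply \eqref{eq:intertwiner} to the group $S_j$, the weight $\lambda_j$ and the function $F_j(g\,\cdot)$. By Lemma~\ref{lem:levels}, this weight is that of $\Sym^{m_j}(\C^{r_j})$. Hence $F_{j-1}|_G=c\,\B^{(j)}(F_j|_G)$. The same computation for $|f|$ shows that all the integrals converge absolutely.

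We conclude that $\B_\lambda f=c\,\B^{(1)}\cdots\B^{(l)}f$. Taking $f=1$ gives $c=1$.
\end{proof}

For $\bk\in\N_0^l$ put $\upsilon_\bk=\prod_j\upsilon^{(r_j)}_{m_j,k_j}$ and $\cL^\bk=\cL_1^{k_1}\cdots\cL_l^{k_l}$. If $\bk\ne0$ and $j$ is the first index with $k_j\ne0$, let
\[
T_\bk=\B^{(1)}\cdots\B^{(j-1)}T^{(j)}_{k_j}.
\]
This operator is doubly stochastic on $G/K_0$.

\begin{theorem}\label{thm:orbit}
Let $K_0$ be admissible and $N\ge1$. Suppose that $f\in L^1(G/K)$ and $\cL^\bk f\in L^1(G/K_0)$ for $|\bk|\le N$. Then
\begin{equation}\label{eq:orbit}
\cR f:=\B_\lambda f-\sum_{|\bk|<N}\upsilon_\bk\cL^\bk f=\sum_{|\bk|=N}\upsilon_\bk\,T_\bk\cL^\bk f .
\end{equation}
Consequently $|\cR f|\prec_w\sum_{|\bk|=N}\upsilon_\bk|\cL^\bk f|^*$, and for real $f$ also $\cR f\prec\sum_{|\bk|=N}\upsilon_\bk(\cL^\bk f)^*$. For $1\le p\le\infty$,
\begin{equation}\label{eq:orbitLp}
\|\cR f\|_p\le\sum_{|\bk|=N}\upsilon_\bk\|\cL^\bk f\|_p\le\frac1{N!}\Big(\sum_{j=1}^l\frac1{m_j+1}\Big)^N\max_{|\bk|=N}\|\cL^\bk f\|_p .
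\end{equation}
\end{theorem}
\begin{proof}
Let $f$ be smooth. We expand $\B^{(1)}\cdots\B^{(l)}f$ by induction on the number of factors. For one factor the formula is \eqref{eq:block}. Suppose it is known for $\B^{(2)}\cdots\B^{(l)}f$, with indices $\bk'=(k_2,\dots,k_l)$, and apply $\B^{(1)}$.

The remainder terms become the terms on the right of \eqref{eq:orbit} with $k_1=0$. On a main term $\cL^{\bk'}f$, use \eqref{eq:block} along the fibres with $k=N-|\bk'|\ge1$. This yields the main terms with $k_1<N-|\bk'|$ and the remainder term with $k_1=N-|\bk'|$. Together with Proposition~\ref{prop:factor}, this proves \eqref{eq:orbit} for smooth $f$.

All the operators involved are right convolutions with distributions on $G$, so the identity extends to distributions $f$. The remaining statements follow from the properties of doubly stochastic operators and the multinomial theorem.
\end{proof}

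Theorem~\ref{thm:1} is the case $K_0=\TT$. Averaging \eqref{eq:orbit} over right translations by $K$ turns the main terms into invariant differential operators on $G/K$ and preserves all the bounds.

The first inequality in \eqref{eq:orbitLp} is asymptotically sharp.

\begin{proposition}
Fix $K_0$, $\eta$ and $N$. Suppose that for the weights $m\lambda$, with $m$ large, one has $\|\cR f\|_\infty\le C\sum_{|\bk|=N}\upsilon_\bk\|\cL^\bk f\|_\infty$ for all smooth $f$. Then $C\ge1$.
\end{proposition}
\begin{proof}
For $|\bk|=N$, the numbers $m^N\upsilon_\bk$ have positive limits $a_\bk$. Theorem~\ref{thm:orbit} at order $N+1$ then gives $\|\sum a_\bk\cL^\bk f\|_\infty\le C\sum a_\bk\|\cL^\bk f\|_\infty$.

Let $\mathfrak k^\perp$ be the orthogonal complement of the Lie algebra of $K$. Choose a nonzero radial $\phi\in C_c^\infty(\mathfrak k^\perp)$ with nonnegative Fourier transform. For large $s$ define $f_s(\exp(Y)K)=\phi(sY)$ near the base point, and $f_s=0$ elsewhere. As $s\to\infty$, uniformly in $Y$ and in $h\in K$,
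\[
s^{-2N}(\cL^\bk f_s)(\exp(Y/s)h)\to(q_\bk(\partial)\phi)(\mathrm{Ad}(h)^{-1}Y),
\]
where $q_\bk$ is a product of $N$ nonzero nonnegative quadratic forms. Each $(-1)^Nq_\bk(\partial)\phi$ has a nonnegative Fourier transform. So it is positive at $0$ and attains its maximal modulus there. Hence $C\ge1$.
\end{proof}

\section{The Berezin transformation on K\"ahler manifolds}\label{sec:kahler}

Throughout this section $t=1/m$.

\subsection{Comparison with the heat semigroup}

\begin{lemma}\label{lem:comparison}
There are differential operators $E_0=1$, $E_1=0$, $E_2,\dots$ with the following properties.
\begin{enumerate}[label=\arabic*)]
\item For every $M$ and all sufficiently large $J$, the kernel of $\B_m-\sum_{j\le J}t^jE_jS_t$ is $O(t^M)$, uniformly on $X\times X$.
\item For $j\ge1$, $E_j$ annihilates constants and has order at most $2j-2$. Its symbol of degree $2j-2$ is $-\frac1{16}\Ric(\xi,\xi)$ for $j=2$, is $-\frac1{384}H(\xi)$ for $j=3$, and vanishes for $j\ge4$.
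\end{enumerate}
\end{lemma}
\begin{proof}
Say that a kernel has coefficients $q_0,q_1,\dots$ if it is $O(t^\infty)$ away from the diagonal and if, for every $k$, near the diagonal it equals
\[
t^{-n}\gamma(\zeta)\sum_{r\le k}t^{r/2}q_r(x,\zeta)+O(t^{(k+1)/2-n}),\qquad y=\exp_x(\sqrt t\,\zeta).
\]
Here the $q_r$ are polynomials in $\zeta$, smooth in $x$. Taylor expansion of \eqref{eq:bergman} and \eqref{eq:heat} shows that $b_m$ and $p_t$ have such coefficients, with $q_r$ of the parity of $r$. By \eqref{eq:diastasis}, the coefficients of $b_m-p_t$ begin with
\[
q_0=q_1=0,\qquad q_2=-\tfrac1{24}H_x(\zeta)-\tfrac1{12}\Ric_x(\zeta,\zeta)+c(x).
\]

For a fibrewise polynomial $A(x,\xi)$, define $A(\sqrt t\nabla)u(x)=A(x,\partial_w)\,u(\exp_x(\sqrt t\,w))|_{w=0}$. Expand \eqref{eq:heat} at $(\exp_x(\sqrt t\,w),\exp_x(\sqrt t\,\zeta))$ and differentiate in $w$. If $A$ is even or odd, this shows that $A(\sqrt t\nabla)_xp_t$ has coefficients of alternating parity, the first being $\gamma^{-1}A(x,-\partial)\gamma$.

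The map $A\mapsto q=\gamma^{-1}A(-\partial)\gamma$ is a bijection on polynomials which preserves parity. Integration against $\gamma(\zeta)e^{\xi\cdot\zeta}$ shows that its inverse is $A(\xi)=(e^{\Delta_\zeta/4}q)(\xi/2)$. We can therefore choose successively $A_2,A_3,\dots$, with $A_r$ of the parity of $r$, so that for all $k$
\[
b_m-p_t-\sum_{r=2}^kt^{r/2}A_r(\sqrt t\nabla)_xp_t=O(t^{(k+1)/2-n}).
\]
Since $\Delta_\zeta H=16\Ric$, we find
\[
A_2=-\tfrac1{384}H(\xi)-\tfrac1{16}\Ric(\xi,\xi)+c'(x).
\]

The part of degree $i$ of $A_r$ comes with the integer power $t^{(r+i)/2}$. Let $E_j$ collect the parts with $r+i=2j$. Those with $r>k$ contribute $O(t^{(k+1)/2-n})$ to the kernel, so 1) follows. Since $r\ge2$, the order of $E_j$ is at most $2j-2$, and its top symbol comes from $A_2$ alone. Finally, applying 1) to the constant function gives $E_j1=0$ for $j\ge1$. In particular $E_1=0$.
\end{proof}

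Fix $N$ and $p$, and write $\tn f=\|f\|_p+\|\cL^Nf\|_p$.

\begin{lemma}\label{lem:estimates}
Let $P$ have order at most $k$. For $0<t\le1$,
\begin{equation}\label{eq:PS}
\|PS_tf\|_p\le C\Big(1+\int_t^1s^{N-1-k/2}\,ds\Big)\tn f .
\end{equation}
If $k=2N$ and $1<p<\infty$, the integral may be omitted. If $k<2N$, then $\|Pf\|_p\le\epsilon\|\cL^Nf\|_p+C_\epsilon\|f\|_p$ for every $\epsilon>0$.
\end{lemma}
\begin{proof}
Taylor's formula at time $\tau$ reads
\begin{equation}\label{eq:taylor}
S_tf=\sum_{i<N}\frac{(t-\tau)^i}{i!}\cL^iS_\tau f+\frac{(-1)^N}{(N-1)!}\int_t^\tau(s-t)^{N-1}S_s\cL^Nf\,ds .
\end{equation}
Apply $P$ and use $\|PS_s\|\le Cs^{-k/2}$. The choice $\tau=1$ gives \eqref{eq:PS}. A small $\tau$ and $t\to0$ give the last claim. For $1<p<\infty$ and $k=2N$, the elliptic estimate gives $\|PS_tf\|_p\le C\tn{S_tf}\le C\tn f$.
\end{proof}

Define
\[
\cD_j=\sum_{i\le j}\frac{E_i\cL^{j-i}}{(j-i)!},\qquad\cZ=\sum_{i=2}^{N+1}\frac{i\,E_i\cL^{N+1-i}}{(N+1)\,(N+1-i)!}.
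\]
By Lemma~\ref{lem:comparison}, the $\cD_j$ are the coefficients in the expansion of $\B_m$. The operator $W=\cD_N-\cL^N/N!$ has order at most $2N-2$. So Lemma~\ref{lem:estimates} gives $\tn f\le C(\|\cD_Nf\|_p+\|f\|_p)$ whenever $\tn f<\infty$. The operator $\cZ$ has order at most $2N$, and its symbol of that degree is a negative constant times
\begin{equation}\label{eq:symbol}
|\xi|^{2N-4}\big(4|\xi|^2\Ric(\xi,\xi)+(N-1)H(\xi)\big).
\end{equation}

\begin{proposition}\label{prop:refined}
For every $p\in[1,\infty]$,
\[
\|m^N\cR_{m,N}f-T_N\cD_Nf-t\,\cZ S_tf\|_p\le Ct\tn f .
\]
\end{proposition}
\begin{proof}
We may assume that $f$ is smooth, by replacing it with $S_\epsilon f$ and letting $\epsilon\to0$. In this proof $O(a)$ denotes a function of $L^p$ norm at most $Ca\tn f$.

Let $T_k=k\int_0^1(1-s)^{k-1}S_{st}\,ds$ for $k\ge1$, and $T_0=S_t$. Then $T_k$ is an average of the $S_s$, $0\le s\le t$, with mean time $t/(k+1)$, and
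\[
S_t=\sum_{i<k}\frac{t^i\cL^i}{i!}+\frac{t^k\cL^kT_k}{k!}.
\]
Put $W_i=E_i\cL^{N-i}/(N-i)!$. Lemma~\ref{lem:comparison} with $M=N+1$ gives
\begin{equation}\label{eq:Rexp}
m^N\cR_{m,N}f=\sum_{i=0}^NW_iT_{N-i}f+\sum_{i=N+1}^Jt^{i-N}E_iS_tf+O(t).
\end{equation}
By \eqref{eq:PS}, the terms with $i\ge N+2$ are $O(t^{i-N}t^{N-i+1})=O(t)$. Also $W_0T_Nf=T_NW_0f$.

Let $1\le i\le N$, so that $W_i$ has order at most $2N-2$, and let $0<s\le t$. We claim that
\begin{align}
W_i(S_s-1)f&=sW_i\cL S_tf+O(t),\label{eq:c1}\\
(S_s-1)W_if&=sW_i\cL S_tf+O(t).\label{eq:c2}
\end{align}
The error in \eqref{eq:c1} is $-\int_0^s\int_u^tW_i\cL^2S_vf\,dv\,du$. The integrand is $O(1/v)$ by \eqref{eq:PS}, so the integral is $O(t)$.

Taking $s=t$ in \eqref{eq:c1} gives $W_if=W_iS_tf-tW_i\cL S_tf+O(t)$. Apply $S_s-1$ to this, and use
\[
\|(S_s-1)h\|_p\le s\|\cL h\|_p,\qquad\|(S_s-1-s\cL)h\|_p\le s^2\|\cL^2h\|_p .
\]
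Both $\cL W_i\cL S_tf$ and $\cL^2W_iS_tf$ are $O(1/t)$, so $(S_s-1)W_if=s\cL W_iS_tf+O(t)$. The commutator $[\cL,W_i]$ has order at most $2N-1$, and \eqref{eq:c2} follows.

Averaging \eqref{eq:c1} and \eqref{eq:c2} over $s$ yields
\[
W_iT_{N-i}f-T_NW_if=t\Big(\frac1{N-i+1}-\frac1{N+1}\Big)W_i\cL S_tf+O(t).
\]
Insert this in \eqref{eq:Rexp} and use $\cD_N=\sum_{i=0}^NW_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Lemma~\ref{lem:estimates} gives $t\|\cZ S_tf\|_p\le C\varepsilon_m\tn f$. So \eqref{eq:thm2} follows from Proposition~\ref{prop:refined}.

Both $\cR_{m,N}$ and $\cD_N$ annihilate constants, so we may take $f$ of mean zero. Suppose that $\ker\cD_N=\C$. Then $\|f\|_p\le C\|\cD_Nf\|_p$. Otherwise the compactness of $W^{1,p}\subset L^p$ would produce a nonzero element of $\ker\cD_N$ with mean zero. Since $T_N$ is a contraction, the second claim follows.
\end{proof}

The regularity in Theorem~\ref{thm:2} is optimal. For any $f\in L^1$, the identity behind \eqref{eq:Rexp} shows that $m^N\cR_{m,N}f\to\cD_Nf$ as distributions. For $p>1$, a bound $\|\cR_{m,N}f\|_p=O(m^{-N})$ therefore forces $\cD_Nf\in L^p$.

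\subsection{The logarithmic term}

\begin{proof}[Proof of Theorem~\ref{thm:3}, parts 1) and 2)]
Let $z(x,\xi)$ be the symbol of $\cZ$ of degree $2N$. By \eqref{eq:Hdec} and \eqref{eq:symbol}, $z(x,\cdot)$ is a multiple of $|\xi|^{2N}$ for every $x$ exactly in the cases listed in 1). In those cases $\cZ$ is a function times $\cL^N$, plus terms of lower order. Then $\|\cZ S_tf\|_p\le C\tn f$ for all $p$, which proves the first assertion. (For $n=1$ this argument applies to every $X$.)

From now on $p=\infty$. We have $\cL^Nf=N!(\cD_Nf-Wf)$, and $Wf$ is Lipschitz with constant $C\tn f$ by Lemma~\ref{lem:estimates}. Since $\cZ1=0$, \eqref{eq:heatder} gives $\|\cZ S_sWf\|_\infty\le Cs^{1/2-N}\tn f$. So \eqref{eq:taylor} with $\tau=1$ yields
\begin{equation}\label{eq:h}
\begin{gathered}
\cZ S_tf(x)=\int h_t(x,y)\,\cD_Nf(y)\,dy+O(\tn f),\\
h_t=(-1)^NN\int_t^1(s-t)^{N-1}\cZ_xp_s\,ds .
\end{gathered}
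\end{equation}

\emph{Step 1: an almost extremal function.} Fix $x$. The space $\ker\cD_N^*$ is finite-dimensional and consists of smooth functions. Choose a dual basis of smooth functions supported away from $x$. If $\delta$ is small, any $u_0$ supported in the ball $B(x,\delta)$ with $|u_0|\le1$ can then be modified outside this ball to a function $u\perp\ker\cD_N^*$ with $|u|\le1$. By elliptic theory, $u=\cD_Nf$ for some $f$ with $\tn f\le C$.

Let $r_1=\sqrt t\log(1/t)$. Take $u_0=1$ on $B(x,r_1)$, and on the rest of $B(x,\delta)$ choose $u_0$ so that $h_t(x,\cdot)u_0=|h_t(x,\cdot)|$. By \eqref{eq:heatder}, $T_Nu(x)=1+O(t)$ and $\int_{X\setminus B(x,\delta)}|h_t(x,\cdot)|=O(1)$. Moreover
\[
\int_{B(x,r_1)}|h_t(x,\cdot)|\le C\int_t^1\min\Big\{1,\frac{r_1^2}s\Big\}\frac{ds}s=O(\log\log m).
\]
Proposition~\ref{prop:refined} and \eqref{eq:h} now give
\begin{equation}\label{eq:lower}
m^N\|\cR_{m,N}f\|_\infty\ge1+t\|h_t(x,\cdot)\|_1-Ct\log\log m .
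\end{equation}

\emph{Step 2: the size of $h_t$.} Suppose that $z(x,\cdot)$ is not a multiple of $|\xi|^{2N}$. Then some homogeneous polynomial $q$ of degree $2N$ on $T_xX$ satisfies $\Delta_v^Nq=0$ and $z(x,\partial)q\ne0$. Let $f_0(\exp_xv)=\chi(v)q(v)\log|v|$, where $\chi$ is a cutoff equal to one near $0$. The Euclidean $\Delta_v^N(q\log|v|)$ is homogeneous of degree zero, so $\tn{f_0}<\infty$. By \eqref{eq:heatder},
\[
\cZ S_tf_0(x)=\int\big(z(x,\partial)\gamma\big)(\zeta)\,q(\zeta)\log|\sqrt t\,\zeta|\,d\zeta+O(1)=\big(z(x,\partial)q\big)\log\sqrt t+O(1).
\]
Comparison with \eqref{eq:h} shows that $\|h_t(x,\cdot)\|_1\ge c\log m$ for large $m$. Together with \eqref{eq:lower}, this proves 1).

\emph{Step 3: the case $N=1$.} Taking $f$ of mean zero in Proposition~\ref{prop:refined} and \eqref{eq:h} gives
\[
c_m\le t+t^2\sup_x\|h_t(x,\cdot)\|_1+O(t^2).
\]
In view of \eqref{eq:lower}, it remains to compute $\|h_t(x,\cdot)\|_1$.

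Here $\cZ=E_2$ is the sum of $-\frac1{16}\ip{\Ric^\circ}{\nabla^2}$, a function times $\cL$, and a first order operator. The last two contribute $O(1)$ to the $L^1$ norm, because $\int_t^1\cL p_s\,ds=p_1-p_t$ and $\int_0^1s^{-1/2}ds<\infty$. By \eqref{eq:heatder}, up to $O(1)$ in $L^1$,
\[
h_t(x,\exp_xv)=\frac14\int_t^1s^{-n-2}\gamma(v/\sqrt s)\Ric_x^\circ(v,v)\,ds .
\]
The sign of the integrand does not depend on $s$, and $\int\gamma(\zeta)|\zeta|^2d\zeta=n$. Hence, uniformly in $x$,
\[
\|h_t(x,\cdot)\|_1=\frac n4\log m\int_{|\theta|=1}|\Ric^\circ_x(\theta,\theta)|\,d\theta+O(1).
\]
This proves 2).
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:3}, part 3)]
Let $V$ be the volume of $X$, and let
\[
\cG_y=-\int_0^\infty\big(p_s(\cdot,y)-V^{-1}\big)\,ds .
\]
Then $\cL\cG_y=\delta_y-V^{-1}$. Apply the hypothesis to $S_\epsilon\cG_y$ and let $\epsilon\to0$. For $x\ne y$ this gives $\B_m\cG_y(x)-\cG_y(x)\ge-Ct$.

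Fix $x$ and a unit vector $\theta$, and take $y=\exp_x(r\theta)$ with $r=t^{2/5}$. We have $S_t\cG_y-\cG_y=\int_0^tp_s(\cdot,y)\,ds-t/V$. Since $r^2/t=t^{-1/5}$, the integral and all its derivatives are $O(t^\infty)$ at $x$. So Lemma~\ref{lem:comparison} yields
\begin{equation}\label{eq:green}
\sum_{j=2}^Jt^j(E_j\cG_y)(x)\ge-Ct
\end{equation}
along the given sequence of levels.

For $P$ of order at most $k$, with $k\ge1$, integrating \eqref{eq:heatder} in time gives
\[
(P\cG_y)(x)=-a_n\,P_k(x,-\partial)|v|^{2-2n}\big|_{v=r\theta}+O(r^{3-2n-k}),\qquad a_n>0 .
\]
In particular the $j$th term of \eqref{eq:green} is $O(t^2r^{-2n}(t/r^2)^{j-2})$. Symbols divisible by $|\xi|^2$ annihilate $|v|^{2-2n}$ away from $0$. If $q$ is a harmonic form of degree $k$, then $q(\partial)|v|^{2-2n}$ is a nonzero multiple of $q(v)|v|^{2-2n-2k}$.

Divide \eqref{eq:green} by $t^2r^{-2n}$ and let $t\to0$. The right side becomes $O(t^{(4n-5)/5})$ and tends to zero. On the left only $j=2$ survives. So $\Ric^\circ_x(\theta,\theta)$ has one sign for all $\theta$. Since its mean is zero, it vanishes, and $X$ is Einstein.

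Now $E_2$ is a function times $\cL$ plus a first order operator, so $t^2E_2\cG_y(x)=O(t^2r^{1-2n})$. Divide \eqref{eq:green} by $t^3r^{-2n-2}$. The terms with $j\ne3$ become $O(r^3/t+t/r^2)=O(t^{1/5})$, and the right side becomes $O(t^{(4n-6)/5})$. So $H_x^\circ(\theta)$ has one sign, and it vanishes too. The claim follows from \eqref{eq:Hdec}.
\end{proof}

\section{Products of Toeplitz operators}\label{sec:products}

We return to $\CP^{d-1}$. Let $L^2_m$ consist of the square-integrable functions on $\mathbb S^{2d-1}$ with $u(e^{i\phi}x)=e^{-im\phi}u(x)$. It is the orthogonal sum, over $n\ge0$, of the irreducible spaces $\cH_{n,n+m}$ of harmonic polynomials of degree $n$ in $x$ and $n+m$ in $\bar x$. Denote the projections onto them by $\Pi_{m,n}$. The isometry $V_m\psi(x)=d_m^{1/2}\ip{x^{\otimes m}}\psi$ satisfies $\Op_m[f]=V_m^*fV_m$. Put
\[
\mu_{m,n}=n(n+m+d-1),\qquad D_m=\sum_n\mu_{m,n}\Pi_{m,n},\qquad\wp_m(s)=\prod_{i=0}^{N-1}(s-\mu_{m,i}).
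\]
Note that $c_{m,N}=(\mu_{m,1}\cdots\mu_{m,N})^{-1}$.

Regard functions on the sphere as functions on $\SU(d)$. Let $\partial^Nu$ be the symmetric tensor with components $\xi_{i_1,1}\cdots\xi_{i_N,1}u$, where $2\le i_1,\dots,i_N\le d$ and $\xi_{i,1}$ are the commuting left-invariant vector fields of \cite{ARS}. We quote from \cite[Section 5]{ARS} that, for smooth $f$ and $g$,
\begin{gather}
(\partial^N)^*\partial^N=\wp_m(D_m),\qquad\partial^N(gV_m\psi)=(\partial^Ng)V_m\psi,\qquad|\partial^Ng|^2=\bar g\star_Ng,\label{eq:ARS1}\\
\cE_{m,N}[f,g]=V_m^*f\Big(\Pi_{m,0}-\prod_{i=1}^{N-1}\big(1-D_m/\mu_{m,i}\big)\Big)gV_m .\label{eq:ARS2}
\end{gather}

Let $K_{m,k}$ be the operator on $L^2_m$ with kernel $d_{m+k}\ip xy^{m+k}\ip yx^k$. By Schur's lemma it acts on $\cH_{n,n+m}$ as a scalar $\beta_k(n)$. We test on $y_2^n\bar y_1^{n+m}$, convert the integral to a Gaussian one, and count Wick contractions. This gives
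\[
\beta_k(n)=\frac{k!\,(m+k+d-1)!}{(k-n)!\,(m+k+n+d-1)!}\quad(n\le k),\qquad\beta_k(n)=0\quad(n>k).
\]
Hence $K_{m,k-1}=(1-D_m/\mu_{m,k})K_{m,k}$, and $\beta_k(n)\to1$ as $k\to\infty$. Telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{k\ge n}\frac{\beta_k(n)}{\mu_{m,k}}=\frac1{\mu_{m,n}}\qquad(n\ge1).
\end{equation}

With $m'=m+j$, and $\Tr_j$ the trace over $j$ tensor factors, we define
\[
w_j=\frac{\mu_{m,N}\,\beta_{N+j}(N)}{\mu_{m,N+j}},\qquad\Phi_j=\frac{d_m}{d_{m'}}\Tr_j,\qquad A_j[g]=\wp_{m'}(\mu_{m',N})^{1/2}\,\Pi_{m',N}\,gV_{m'} .
\]
By \eqref{eq:telescope}, $\sum_jw_j=1$. By \eqref{eq:ARS1},
\begin{equation}\label{eq:AA}
A_j[g]^*A_j[g]\le V_{m'}^*\,\bar g\,\wp_{m'}(D_{m'})\,gV_{m'}=\Op_{m'}[\bar g\star_Ng].
\end{equation}
Since $\Tr_j|x^{\otimes m'}\rangle\langle y^{\otimes m'}|=\ip yx^j|x^{\otimes m}\rangle\langle y^{\otimes m}|$, we also have
\begin{equation}\label{eq:Phi}
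\Phi_j\Op_{m'}=\Op_m,\qquad\Phi_j(V_{m'}^*fK_{m',i}\,gV_{m'})=V_m^*fK_{m,i+j}\,gV_m .
\end{equation}

\begin{lemma}\label{lem:channel}
For smooth $f$ and $g$,
\[
\beta_{N+j}(N)\,\Phi_j\big(A_j[\bar f]^*A_j[g]\big)=V_m^*f\,\wp_m(D_m)K_{m,N+j}\,gV_m .
\]
\end{lemma}
\begin{proof}
The projection $\Pi_{m',N}$ is a linear combination of $K_{m',0},\dots,K_{m',N}$. By \eqref{eq:Phi} and the recursion for $K_{m,k}$,
\[
\Phi_j\big(A_j[\bar f]^*A_j[g]\big)=V_m^*f\,q(D_m)K_{m,N+j}\,gV_m
\]
for a polynomial $q$ of degree at most $N$ which does not depend on $f$ and $g$.

Take $g=x_2^n\bar x_1^n$. Then the range of $gV_{m'}$ lies in $\bigoplus_{i\le n}\cH_{i,i+m'}$, and likewise for $m$ in place of $m'$. For $n<N$ it follows that $A_j[g]=0$. Since $f$ is arbitrary, $q(D_m)K_{m,N+j}$ annihilates $x_2^n\bar x_1^{n+m}$, and so $q(\mu_{m,n})=0$. Hence $q=a\wp_m$ for a constant $a$.

Now take $n=N$ and $f=\bar g$. Equality holds in \eqref{eq:AA}, so the left side is $\Op_m[\bar g\star_Ng]\ne0$. The right side is $a\beta_{N+j}(N)$ times the same operator. Thus $a=1/\beta_{N+j}(N)$.
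\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
First let $f$ and $g$ be smooth. The operator in brackets in \eqref{eq:ARS2} vanishes on $\cH_{n,n+m}$ for $n<N$. For $n\ge N$ it acts as $(-1)^Nc_{m,N}\,\wp_m(\mu_{m,n})\,\mu_{m,N}/\mu_{m,n}$. By \eqref{eq:telescope} it therefore equals
\[
(-1)^Nc_{m,N}\sum_{k\ge N}\frac{\mu_{m,N}}{\mu_{m,k}}\,\wp_m(D_m)K_{m,k}.
\]
The terms of the series are positive operators, so it converges as a form on smooth vectors. Lemma~\ref{lem:channel} now gives 1).

For 2), let $U$ be the restriction of $\wp_{m'}(\mu_{m',N})^{-1/2}\partial^N$ to $\cH_{N,N+m'}$. By \eqref{eq:ARS1}, $U$ is an isometry into $L^2(\SU(d);\Sym^N\C^{d-1})$, and $A_j[g]=U^*(\partial^Ng)V_{m'}$. For any function $F$ with values in $\Sym^N\C^{d-1}$,
\[
\|U^*FV_{m'}\|_{\mathcal S^\infty}\le\|F\|_\infty,\qquad\|U^*FV_{m'}\|_{\mathcal S^2}\le d_{m'}^{1/2}\|F\|_2 .
\]

Let $U_h$ and $V_h$ denote $U$ and $V_{m'}$ followed by evaluation at $h\in\SU(d)$. Then $V_hV_h^*=d_{m'}$. By equivariance, $U_hU_h^*$ is independent of $h$ and commutes with the irreducible action of $\SU(d-1)$. Its trace is $\dim\cH_{N,N+m'}$. So it is the scalar
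\[
\frac{\dim\cH_{N,N+m'}}{\dim\Sym^N\C^{d-1}}=\frac{2N+m'+d-1}{d-1}\binom{N+m'+d-2}{d-2}=d_{m'}\Gamma_{m'} .
\]
From $U^*FV_{m'}=\int U_h^*F(h)V_h\,dh$ we get $\|U^*FV_{m'}\|_{\mathcal S^1}\le d_{m'}\Gamma_{m'}^{1/2}\|F\|_1$. Since $\Gamma_{m'}\le\Gamma_m$, interpolation yields
\[
\|A_j[g]\|_{\mathcal S^q}\le d_{m'}^{1/q}\,\Gamma_m^{(\frac1q-\frac12)_+}\|\partial^Ng\|_q\qquad(1\le q\le\infty).
\]
The map $\Phi_j$ is unital and completely positive, and it preserves the normalized trace. It is therefore a contraction for the normalized Schatten norms. H\"older's inequality and 1) give 2).

For general $f$ and $g$, convolve with an approximate identity on $\SU(d)$. This does not increase $\|\partial^N\bar f\|_p$ or $\|\partial^Ng\|_q$. The functions $f\star_kg$, $k<N$, converge in $L^1$, and the series in 1) passes to the limit by dominated convergence.
\end{proof}

The factor $\Gamma_m$ cannot be replaced by $1$ in general. Take $d=2$, $m=0$, $N=1$ and $(p,q)=(1,\infty)$, so that $\CP^1$ is a sphere of radius $\frac12$. Let $g$ be the signed distance to the equator, and let $f$ approach the indicator function of a hemisphere monotonically in the latitude. Then $|\cE_{0,1}[f,g]|\to(\pi-2)/8$, whereas $c_{0,1}\|\partial\bar f\|_1\|\partial g\|_\infty\to1/8$.

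\end{document}
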